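\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\d{{\partial}}
\def\GL{{\rm GL}}
\def\End{{\rm End}}
\def\Gr{{\rm Gr}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\title[Stokes data of periodic families]
{Monodromy and Stokes data of periodic families of flat connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of flat connections with parameters $s_1,\dots,s_n$ is periodic if integer shifts of the parameters are realized by gauge transformations. We show that a family with arbitrary irregular singularities is periodic if and only if its monodromy and Stokes data are, as expected by Etingof and Varchenko. We then prove that these data are algebraic functions of $e^{2\pi i s_1},\dots,e^{2\pi i s_n}$. The base may have any dimension, and the connection may depend on the parameters polynomially rather than linearly.
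\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many differential equations of representation theory, enumerative geometry and the theory of special functions contain parameters that can be shifted by integers without changing the isomorphism class of the equation. The contiguity relations for hypergeometric functions are the oldest instance. The shift operators of equivariant quantum cohomology~\cite{BMO} are a recent one. In the examples that have been computed, the monodromy depends algebraically on the exponentials of the parameters.

Etingof and Varchenko~\cite{EV1,EV2} developed a general theory of such families. They proved that a family with \emph{regular} singularities has shift operators if and only if its monodromy is periodic \cite[Section~4.1]{EV1}. They also proved that the periodic monodromy of a \emph{pencil}, that is, of a family linear in the parameters, is algebraic in the exponentials \cite[Section~3.4]{EV1}. In a remark in Section~4.1 they state the expectation that the first theorem extends to irregular singularities, at least over a curve, once Stokes data are included. For particular irregular families the Stokes matrices are known to be algebraic in the exponentials by explicit computation. This is the case for the equivariant quantum connection of a projective space~\cite{TV,CV}.

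In this paper we confirm the expectation of Etingof and Varchenko over a base of any dimension. We also prove that the monodromy and the Stokes data of every periodic polynomial family are algebraic in the exponentials.

The first result is the easier one. It combines the argument of~\cite{EV1} with the irregular Riemann--Hilbert correspondence on curves. For the second we use, as in~\cite{EV1}, that a periodic function of exponential growth is rational in $e^{2\pi i s}$. The monodromy of a pencil has exponential growth by Gronwall's inequality. For Stokes data, and for families of higher degree, the direct estimate is only $\exp(|s|^d)$ for some $d$, and this does not exclude theta functions. We obtain the missing bound from normal forms at all scales $x\sim s^a$, where $x=\infty$ is a singular point. The division into scales goes back to Iwano and Sibuya~\cite{IS}, and the splitting technique is standard for differential equations over valued fields~\cite{Ked}. The new point is the restriction that a shift operator imposes on the normal forms.

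\subsection{Periodic families}

Let $X$ be a smooth irreducible complex algebraic variety and let $V=\C^N$. A \emph{polynomial family} is a family of flat connections
$$
\nabla(s)=d-B(s),\qquad B\in\Omega^1(X)\otimes\End(V)[s_1,\dots,s_n],
$$
on the trivial bundle with fiber $V$. Denote by $e_1,\dots,e_n$ the standard basis of $\C^n$ and put $q=e^{2\pi i s}=(e^{2\pi i s_1},\dots,e^{2\pi i s_n})$.

\begin{definition}[\cite{EV1}]
The family is \emph{periodic} if there are \emph{shift operators} $A_1,\dots,A_n\in\GL_N(\C(s)\otimes\C[X])$ such that
$$
\nabla(s+e_j)\circ A_j(s)=A_j(s)\circ\nabla(s).
$$
\end{definition}

Pull-backs and exterior powers of periodic families are periodic.

\subsection{Generalized monodromy}

An \emph{end} of $X$ is a morphism from a smooth curve $C$ to $X$ together with a puncture of $C$. Choose a rational function $x$ on $C$ with a simple pole at the puncture and put $\theta=x\,d/dx$. The flat sections of a connection then satisfy a system $\theta y=By$ near $x=\infty$.

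We recall the classical theory; see \cite{Mal,PS2,Was}. After passing to a ramified cover of $C$, the system has a formal fundamental matrix
$$
\widehat F(x)\,x^{L}\diag(e^{\varphi_1},\dots,e^{\varphi_N}),\qquad \varphi_i\in x\,\C[x].
$$
The $\varphi_i$ are the \emph{exponential factors}. Near any ray $\arg x=\vartheta$ there is a true fundamental matrix with this asymptotic expansion. We call the ray \emph{generic} if the leading term of every nonzero difference $\varphi_i-\varphi_j$ has nonzero real part on it. For a generic ray, the solutions bounded by $|x|^k|e^{\varphi_i}|$ for some $k$ form a subspace. These subspaces make up the \emph{Stokes filtration}. It does not change under small variations of~$\vartheta$.

\begin{definition}
Two connections on $X$ have \emph{isomorphic generalized monodromy} if they have the same exponential factors at every end, and some isomorphism of their local systems preserves all Stokes filtrations.

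A family has \emph{periodic generalized monodromy} if, for each $j$, this holds for $\nabla(s)$ and $\nabla(s+e_j)$ whenever $s$ lies in a set $S_j$ that is not contained in a countable union of proper algebraic subsets of $\C^n$.
\end{definition}

Fix a base point $x_0\in X$ and generators $\gamma_1,\dots,\gamma_r$ of $\pi_1(X,x_0)$, and let $\rho_s$ be the monodromy representation of $\nabla(s)$. Take finitely many ends. Suppose that their exponential factors, with multiplicities, do not depend on $s$ outside an algebraic hypersurface. Take finitely many generic rays at these ends and join them to $x_0$ by paths. The matrices $\rho_s(\gamma_i)$ and the subspaces of the Stokes filtrations, transported to $x_0$, define a point
$$
M(s)\in Y=\GL(V)^r\times\prod_l\Gr(k_l,V).
$$
The group $\GL(V)$ acts on $Y$.

\begin{definition}
The generalized monodromy is \emph{algebraic in $q$} if the following holds. At every end the exponential factors and their multiplicities are constant outside an algebraic hypersurface. For every choice as above there is a multivalued algebraic map $\eta$ from $(\C^*)^n$ to $Y$ such that, for $s$ in a dense open subset of $\C^n$, all values of $\eta(e^{2\pi i s})$ lie in the orbit of $M(s)$.
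\end{definition}

\subsection{The main theorem}

\begin{theorem}\label{Thm:main}
For a polynomial family of flat connections on $X$, consider the following properties:
\begin{enumerate}
\item[(a)] the family is periodic;
\item[(b)] its generalized monodromy is periodic;
\item[(c)] its generalized monodromy is algebraic in $q$.
\end{enumerate}
Then (a) and (b) are equivalent and imply (c). If $X$ is a curve, all three properties are equivalent.
\end{theorem}

\begin{corollary}\label{Cor:traces}
For a periodic family, every trace $\tr\rho_s(\gamma)$ is a Laurent polynomial in $q$.
\end{corollary}

\begin{proof}
The trace is entire and periodic, so it is a holomorphic function on $(\C^*)^n$. By (c) it is algebraic, hence regular.
\end{proof}

For pencils, restrictions of the following kind on hypersurfaces of special parameters were obtained in \cite[Section~4]{EV1}, also by means of Ax's theorem.

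\begin{corollary}
Let $\nabla$ be a periodic family with regular singularities for all $s$. Every irreducible component of the set of $s$ for which $\nabla(s)$ is reducible is a translate of a linear subspace defined over $\Q$.
\end{corollary}

\begin{proof}
By Burnside's theorem, $\rho_s$ is reducible if and only if the matrix $\bigl(\tr\rho_s(g_ig_j)\bigr)$ is singular for all $g_1,\dots,g_{N^2}\in\pi_1(X,x_0)$. So our set is the preimage of an algebraic subset of $(\C^*)^n$.

Since the singularities are regular, reducibility also means that, for some $0<k<N$, there is a nonzero decomposable $v\in\Lambda^kV\otimes\C(X)$ that spans a $\nabla(s)$-invariant line. The field $\C(X)$ is the fraction field of an algebra of countable dimension. Hence our set is a countable union of constructible sets. By Baire's theorem each of its analytic components $W$ is algebraic.

The Zariski closure of $e^{2\pi i W}$ has dimension $\dim W$. By Ax's theorem~\cite{Ax}, an irreducible algebraic subset of $\C^n$ with this property is a translate of a rational subspace.
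\end{proof}

\begin{remark}
The dense open set in (c) cannot always be taken to be the preimage of a Zariski open subset of the torus. Let $h=s_1-s_2^2$ and $\nabla=d-h(s)E_{12}\,dx/x$, where $E_{12}$ is a $2\times 2$ matrix unit. This family has the shift operators $\diag(h(s+e_j)/h(s),1)$. Its monodromy is trivial exactly on the parabola $h=0$, whose image in the torus is Zariski dense.
\end{remark}

\section{Recessive solutions}\label{Sec:rec}

Fix a periodic family and an end, and write the corresponding system as $\theta y=B(x,s)y$. The substitution $y=T\widetilde y$ replaces $B$ by
$$
T[B]=T^{-1}BT-T^{-1}\theta T.
$$
We denote by $\C\{1/x\}$ the ring of convergent power series.

\begin{lemma}\label{Lem:formal}
After passing to a ramified cover of $C$, there is a nondegenerate matrix $T$ with entries in $\C(s)[x,x^{-1}]$ such that
\begin{equation}\label{eq:formal}
T[B]=\diag(\theta\varphi_1,\dots,\theta\varphi_N)+L(s)+R(x,s).
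\end{equation}
Here the $\varphi_i\in x\,\C[x]$ do not depend on $s$. The matrix $L(s)$ is triangular and commutes with the first term, and its eigenvalues $\nu_i(s)$ are affine functions with rational linear part. The entries of $R$ have the form $P/Q$ with $P,Q\in\C\{1/x\}[s]$, $P(\infty,s)=0$ and $Q(\infty,s)\not\equiv0$.
\end{lemma}

\begin{proof}
Apply the formal classification over the algebraic closure of $\C(s)$. The multiset of pairs $(\varphi_i,\nu_i\bmod\Z)$ is an invariant of the system. It is preserved by the Galois group and, because of the shift operators, by the shifts.

Fix a power of $x$ and consider its coefficients in $\varphi_1,\dots,\varphi_N$. Their symmetric functions are rational and periodic in $s$, hence constant. So the $\varphi_i$ do not depend on $s$. The same argument shows that the derivatives $\d\nu_i/\d s_j$ are constant. They are rational numbers, since a power of the $j$-th shift fixes every class $\nu_i\bmod\Z$.

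The decomposition according to exponential factors is now Galois invariant, so it is defined over $\C(s)((1/x))$. Each summand is a regular system twisted by $e^{\varphi_i}$. It therefore has a basis in which its matrix is $\theta\varphi_i$ plus a power series in $1/x$. The constant term of this series has eigenvalues in $\C(s)$ and can be made triangular. Take for $T$ a sufficiently long truncation of the resulting formal change of basis.
\end{proof}

In particular, for $s$ outside a hypersurface, the exponential factors of $\nabla(s)$ are the $\varphi_i$.

We say that $\varphi_1$ is \emph{recessive} on a ray if, for each $i>1$, the difference $\varphi_i-\varphi_1$ is nonzero and its leading term has positive real part on the ray. The solutions bounded by $|e^{\varphi_1}|$ times a power of $|x|$ then form a line.

It is enough to study such lines. Indeed, let $F$ be a $k$-dimensional member of a Stokes filtration. The sum of the $k$ smallest exponential factors is recessive for the periodic family $\Lambda^k\nabla$, and the corresponding line is $\Lambda^kF$.

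Assume that $\varphi_1$ is recessive. Dividing all solutions on $C$ by $e^{\varphi_1}$, we can arrange that, on the ray and for large $|x|$,
\begin{equation}\label{eq:recessive}
\varphi_1=0,\qquad \re\theta\varphi_i\geq c|x|\quad(i>1),\qquad c>0.
\end{equation}

When $n=1$, we write $\Sigma$ for one of the two half-strips $|\re s|\leq2$, $\pm\im s\geq y_0$, where $y_0$ is increased whenever necessary. A function is \emph{exponentially bounded} if it is $O(e^{c|s|})$ on $\Sigma$ for some $c$.

\begin{proposition}\label{Prop:recessive}
For $s$ outside an algebraic hypersurface, the recessive line is spanned by a solution $w(x,s)$ holomorphic in $s$. If $n=1$, it has two more properties.
\begin{enumerate}
\item[(i)] $A(x,s)w(x,s)=\chi(s)\,w(x,s+1)$ for a nonzero rational function $\chi$.
\item[(ii)] For all sufficiently large $a_*$, the value of $w$ at the point $|x|=|s|^{a_*}$ of the ray is exponentially bounded.
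\end{enumerate}
\end{proposition}

\begin{proof}
Put $w=x^{\nu_1(s)}Tv$ and $r=|x|$. By~\eqref{eq:formal}, $r\d_rv=(E+R)v$, where the matrix
$$
E=\diag(\theta\varphi_i)+L-\nu_1
$$
has zero first row and zero first column. By~\eqref{eq:recessive}, the Hermitian part of $E$ is nonnegative for large $r$. Hence the propagator $U(r,r')$ of the system $r\d_rv=Ev$ has norm at most $1$ for $r\leq r'$. It fixes $v_0=(1,0,\dots,0)^t$. The equation
$$
v(r)=v_0-\int_r^\infty U(r,r')R(r')v(r')\,\frac{dr'}{r'}
$$
is solved by iteration, locally uniformly in $s$. The solution tends to $v_0$ and satisfies
$$
\|v(r)\|\leq\exp\int_r^\infty\|R\|\,\frac{dr'}{r'}.
$$
This proves the first claim.

Let $n=1$. For large $a_*$, the estimates above hold on the whole range $r\geq|s|^{a_*}$, $s\in\Sigma$, and the last integral is at most $1$ there. At $r=|s|^{a_*}$ the matrix $T$ has polynomial growth in $s$. Since $\nu_1$ has a real linear part, $\re\nu_1$ is bounded on $\Sigma$. So $|x^{\nu_1}|=r^{\re\nu_1}e^{-\vartheta\im\nu_1}$ is exponentially bounded, which gives~(ii).

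Finally, the formal summand with exponential factor $\varphi_1$ has rank one and is defined over $\C(s)((1/x))$. It contains a formal solution $\widehat w=x^{\nu_1}T(v_0+O(1/x))$ with coefficients in $\C(s)$. The shift operator respects this summand, so $A\widehat w(s)=\chi(s)\widehat w(s+1)$ with $\chi\in\C(s)^*$. For all but countably many $s$, the series $\widehat w(s)$ is defined and is the asymptotic expansion of $w(\cdot,s)$. A recessive solution is determined by its expansion, so (i) holds for these $s$, and for the others by continuity.
\end{proof}

\section{Normal forms at a given scale}\label{Sec:normal}

In this section and the next one $n=1$. Our goal is to carry the bound of Proposition~\ref{Prop:recessive}(ii) from $|x|=|s|^{a_*}$ down to a fixed point. We first study the scale $x\sim s^a$ formally.

\subsection{Weights}

Fix a real number $a\geq0$ and put $u=x/s^a$. If $a$ is rational, a \emph{homogeneous term of weight} $\omega\in\Q$ is an expression $f(u)s^\omega$, where $f$ is an algebraic function. If $a$ is irrational, it is a monomial $cx^is^j=cu^is^\omega$ with $i,j\in\Q$ and $\omega=ai+j$.

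Let $K_a$ be the field of formal sums of homogeneous terms with finitely many terms above any given weight. In each sum we require the exponents ($\omega$ in the first case, $i$ and $j$ in the second) to have bounded denominators, and the coefficients $f$ to lie in a finite extension of $\C(u)$. The \emph{weight} $\wt$ of a sum is the largest weight of its terms. The weight of a matrix is the largest weight of its entries.

The terms of weight zero, together with $0$, form an algebraically closed field, and the group of weights is divisible. The derivations $\theta=x\d_x$ and $\d_s$ act by
$$
\theta(fs^\omega)=(uf')\,s^\omega,\qquad \d_s(fs^\omega)=(\omega f-a\,uf')\,s^{\omega-1}.
$$
Thus $\theta$ does not increase weights, and $\d_s$ lowers them by at least $1$. The shift $\sigma=\exp\d_s$ is an automorphism of $K_a$ that commutes with $\theta$. Every finite subset of $K_a$ lies in a complete subfield stable under these operators.

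The entries of $B$ and of the shift operator belong to $K_a$. For $a=0$ they are rational in $s$ with coefficients algebraic in $x$. For $a>0$ we expand these coefficients in Laurent series in $1/x$.

\subsection{Splitting}

\begin{lemma}\label{Lem:split}
Let $B=\left(\begin{smallmatrix}B_{11}&B_{12}\\B_{21}&B_{22}\end{smallmatrix}\right)$ be a block matrix over $K_a$. Suppose that the map $\mathcal L(Z)=B_{22}Z-ZB_{11}$ is invertible and that $\mathcal L^{-1}$ lowers weights by at least $\omega$, where $\omega>\max(0,\wt B_{12},\wt B_{21})$. Then $\theta y=By$ has a subsystem with matrix $B_{11}+B_{12}Z$, where $\wt Z<0$.
\end{lemma}

\begin{proof}
The graph of $Z$ is a subsystem if
$$
Z=\mathcal L^{-1}(\theta Z-B_{21}+ZB_{12}Z).
$$
The right-hand side is a contraction of the ball $\wt Z\leq\wt B_{21}-\omega$ over a complete subfield of $K_a$.
\end{proof}

\begin{lemma}\label{Lem:invariant}
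Suppose that a system over $K_a$ is equivalent to one with matrix $\diag(p_i)+R$, where $\wt R\leq1$. Then the set of classes of the $p_i$ modulo elements of weight at most $1$ depends only on the system.
\end{lemma}

\begin{proof}
We claim that $\lambda\in K_a$ lies in one of these classes if and only if there is a vector $v\neq0$ with
$$
\limsup_{k\to\infty}\frac1k\wt\bigl((\theta-B+\lambda)^kv\bigr)\leq1.
$$
This condition is gauge invariant, so we can take $B=\diag(p_i)+R$.

If $\omega=\min_i\wt(p_i-\lambda)>1$, the operator $\theta-B+\lambda$ raises the weight of every nonzero vector by at least $\omega$. Otherwise, apply Lemma~\ref{Lem:split} to $B-\lambda$, with the first block formed by the indices for which $\wt(p_i-\lambda)\leq1$. We get a nonzero subsystem whose matrix has weight at most $1$. Its vectors satisfy the condition.
\end{proof}

\begin{lemma}\label{Lem:irreducible}
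An irreducible system over $K_a$ is equivalent to one with matrix $\lambda\,\mathrm{Id}+R$, where $\lambda\in K_a$ and $\wt R\leq0$.
\end{lemma}

\begin{proof}
Subtracting a scalar, we assume that the trace is zero. After any change of basis the trace is a logarithmic derivative, so it has weight at most $0$.

A cyclic vector brings the system to the companion form of an operator $\theta^k+c_1\theta^{k-1}+\dots+c_k$. Put $\omega=\max_i\wt(c_i)/i$. If $\omega\leq0$, we are done.

Otherwise, choose a homogeneous term $h$ of weight $\omega$ and rescale the basis by $1,h,\dots,h^{k-1}$. The matrix becomes $hE$ plus terms of smaller weight, where $E$ is a companion matrix with homogeneous entries of weight zero. It is not nilpotent and has zero trace, so it has two distinct eigenvalues. A change of basis of weight zero puts $E$ in block diagonal form with two blocks having disjoint spectra. Lemma~\ref{Lem:split} then gives a proper subsystem, a contradiction.
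\end{proof}

\subsection{The role of the shift operator}

\begin{proposition}\label{Prop:normal}
For a periodic family and any $a\geq0$, there is a nondegenerate matrix $T_a$, whose entries are finite sums of homogeneous terms, such that
\begin{equation}\label{eq:normal}
T_a[B]=\diag\bigl(P_i(x)+sf_i(u)\bigr)+R_a,\qquad\wt R_a<1.
\end{equation}
Here $P_i$ is a finite linear combination of rational powers of $x$ of weight greater than $1$, so that $P_i=0$ for $a=0$. The terms $sf_i$ are homogeneous, and
\begin{equation}\label{eq:f}
f_i-a\,uf_i'=ug_i'/g_i
\end{equation}
for some nonzero algebraic functions $g_i(u)$. For irrational $a$, the $f_i$ are rational numbers.
\end{proposition}

\begin{proof}
Take a composition series of the system over $K_a$ and apply Lemma~\ref{Lem:irreducible} to its factors. Rescaling the blocks by powers of $s$, we make the weights of the off-diagonal blocks nonpositive. The matrix is now $\diag(\lambda_i)$ plus a matrix of weight at most $0$. This remains true if the change of basis is replaced by a sufficiently long truncation $T_a$.

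The shift operator identifies the system with its image under $\sigma$. Therefore some power $\sigma^m$ fixes the isomorphism class of every composition factor. Consider a factor of rank $k$ with matrix $\lambda\,\mathrm{Id}+R$ and trace $\tau=k\lambda+\tr R$. Taking the determinant of the isomorphism, we get
$$
\sigma^m\tau-\tau=\theta g/g,\qquad g\in K_a^*.
$$
We have $\sigma^m-1=(1+\frac m2\d_s+\dots)\,m\d_s$. The first factor is invertible and differs from the identity by an operator that lowers weights. Since $\wt(\theta g/g)\leq0$ and $\wt(\d_s\tr R)<0$, it follows that
$$
\d_s\lambda=\frac1{km}\,\frac{\theta g}{g}+(\text{terms of negative weight}).
$$

Now compare homogeneous terms. A term $fs^\omega$ of $\lambda$ with $\omega>1$ satisfies $\omega f=a\,uf'$. It vanishes if $a=0$ and is a multiple of $x^{\omega/a}$ if $a>0$. The term $sf$ of weight $1$ satisfies~\eqref{eq:f}, with $g_i$ a root of degree $km$ of the leading coefficient of $g$. For irrational $a$, the only monomial of weight $1$ is $s$, and $g_i$ is a multiple of a rational power of $u$. Hence $f$ is a rational number.
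\end{proof}

\begin{example}
The equation $y''=(x^2+2s+1)y$ has the shift operator $y\mapsto y'+xy$. At the scale $a=1/2$ the diagonal entries are $\pm sf(u)$ with $f=u\sqrt{u^2+2}$. Equation~\eqref{eq:f} holds for $f$ with $g=u+\sqrt{u^2+2}$. The function $f-u^2$ tends to $0$ as $u\to0$ and to $1$ as $u\to+\infty$. In the next section it will be essential that both limits are real.
\end{example}

\section{Growth in vertical strips}\label{Sec:growth}

\subsection{Parallel transport}

\begin{proposition}\label{Prop:transport}
For a periodic family, the parallel transport along any fixed path in $X$ is exponentially bounded.
\end{proposition}

\begin{proof}
Cover the path by polydiscs in algebraic local coordinates. It is then homotopic to a chain of arcs on coordinate curves, so we may assume that it lies on a curve $C$.

Proposition~\ref{Prop:normal} for $a=0$ makes no use of the puncture and applies to any nonconstant function $x$ on $C$. The entries of $T_0^{\pm1}$ and $T_0[B]$ are rational in a root of $s$, with coefficients algebraic in $x$, and $\wt T_0[B]\leq1$. So there is a finite subset of $C$ such that, uniformly on any path avoiding it, $T_0^{\pm1}$ has polynomial growth and $T_0[B]=O(|s|)$. For such paths the claim follows from Gronwall's inequality.

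If an endpoint belongs to the finite set, let it run over a small circle around this point and apply the maximum principle.
\end{proof}

\subsection{From weights to estimates}

We return to a ray $\arg x=\vartheta$ satisfying~\eqref{eq:recessive}. Fix the data of Proposition~\ref{Prop:normal} for every $a\geq0$.

For rational $a$, all the algebraic functions of $u$ in $T_a$, $f_i$ and $g_i$ lie in one finite extension of $\C(u)$. Call a value $u\in\C^*$ \emph{exceptional} if this extension ramifies over it, or if one of these functions has a pole over it, or if the leading coefficient of $\det T_a$ has a zero over it. There are finitely many exceptional values.

For $x$ on the ray and $s\to\infty$ in $\Sigma$, the argument of $u$ tends to $\vartheta\mp a\pi/2$. We change $\vartheta$ slightly so that, for every rational $a>0$, these two directions contain no exceptional value. This excludes only countably many $\vartheta$ and does not affect the recessive line. We choose a branch of the extension in a thin sector around the relevant direction. For $a=0$ we use a branch over $|x|\geq r_0$ that is compatible with the given end, where $r_0$ is large.

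The right-hand side of~\eqref{eq:f} tends to a rational number at $u=0$ and at $u=\infty$. The operator on the left multiplies $u^j$ by $1-aj$. Comparing Puiseux expansions for rational $a>0$, we find constants $b_i$ such that $F_i=f_i-b_iu^{1/a}$ satisfies
\begin{equation}\label{eq:limits}
F_i=c_i^0+O(|u|^{\varepsilon})\quad(u\to0),\qquad
F_i=c_i^\infty+O(|u|^{-\varepsilon})\quad(u\to\infty),
\end{equation}
with $c_i^0,c_i^\infty\in\Q$ and $\varepsilon>0$. Put $p_i=P_i+b_ix^{1/a}$.

For irrational $a$ and for $a=0$, put $F_i=f_i$ and $p_i=P_i$. Then~\eqref{eq:limits} holds again; for $a=0$ we only need its second half. In all cases
\begin{equation}\label{eq:normal2}
T_a[B]=\diag\bigl(p_i(x)+sF_i(u)\bigr)+R_a.
\end{equation}

Let $I_a(\delta)$ be the part of the ray where $|s|^{a-\delta}\leq|x|\leq|s|^{a+\delta}$ and $|x|\geq r_0$.

\begin{lemma}\label{Lem:compare}
For every $a\geq0$ there are $\delta,\kappa>0$ with the following properties.
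\begin{enumerate}
\item[(i)] For $s\in\Sigma$ and $x\in I_a(\delta)$, the matrices $T_a^{\pm1}$ are bounded by a power of $|s|$, and $R_a=O(|s|^{1-\kappa})$.
\item[(ii)] If $a>0$ and $|a'-a|<\delta$, the system is equivalent over $K_{a'}$ to $\diag(p_i)$ plus a matrix of weight at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
An entry of $R_a$ has the form $P/\det T_a$, where $P$ is a polynomial expression in the entries of $B$ and finitely many homogeneous terms. If $a=0$, then $P$ is itself a finite sum of homogeneous terms. If $a>0$, take $\delta<a/2$ and truncate the Laurent series in $B$. This changes $P$ by an element of arbitrarily low weight, which is bounded on $I_a(\delta)$ by an arbitrarily low power of $|s|$. So we can again treat $P$ as a finite sum.

Each coefficient $f(u)$ in this sum, and in $T_a$, has no poles in our sector and has power growth at its ends. Hence
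$$
f(u)s^\omega=O(|s|^{\omega+c\delta})\quad\text{on }I_a(\delta),
$$
with $c$ independent of $\delta$. The leading term of $\det T_a$, of weight $\omega_0$ say, has no zeros in the sector, so it is also bounded below by a constant times $|s|^{\omega_0-c\delta}$. For small $\delta$ it dominates the other terms of $\det T_a$. Since $\wt R_a<1$, this proves~(i).

For (ii), expand the functions of $u$ in Puiseux series along the chosen branch, at $\infty$ if $a'>a$ and at $0$ if $a'<a$. This makes~\eqref{eq:normal2} an identity over $K_{a'}$. The weight of each of our homogeneous terms changes by at most $c|a'-a|$, so $R_a$ still has weight less than $1$. By~\eqref{eq:limits}, $sF_i$ has weight at most $1$ in $K_{a'}$.
\end{proof}

The next lemma identifies the large terms $p_i$ at every scale with the exponential factors at infinity.

\begin{lemma}\label{Lem:match}
For every $a>0$, the sets $\{p_i\}$ and $\{\theta\varphi_j\}$ coincide modulo powers of $x$ of weight less than $1$ in $K_a$.
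\end{lemma}

\begin{proof}
Call $a'>0$ \emph{good} if the set of classes attached to our system over $K_{a'}$ by Lemma~\ref{Lem:invariant} is the set of classes of the $\theta\varphi_j$.

All large $a'$ are good. Indeed, conjugating~\eqref{eq:formal} by a diagonal matrix of powers of $s$, we can make $\wt L\leq1$. The weight of the remainder in $K_{a'}$ tends to $-\infty$ as $a'\to\infty$.

Suppose that all $a'>a$ are good. By Lemma~\ref{Lem:compare}(ii), for $a'$ slightly greater than $a$ the sets $\{p_i\}$ and $\{\theta\varphi_j\}$ coincide modulo the powers $x^k$ with $a'k\leq1$. These powers satisfy $ak<1$, so the lemma holds for $a$. Lemma~\ref{Lem:compare}(ii) then shows that all $a'$ close to $a$ are good. Consequently the set of positive numbers that are not good cannot have a positive supremum. So it is empty, and the lemma holds for all $a>0$.
\end{proof}

\subsection{The bound for recessive solutions}

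\begin{proposition}\label{Prop:bound}
The value $w(s)$ of the recessive solution, transported to $x_0$, is exponentially bounded.
\end{proposition}

\begin{proof}
Fix $a\geq0$. If $a>0$, Lemma~\ref{Lem:match} allows us to decrease $\delta$ and $\kappa$ so that each $p_i$ differs from some $\theta\varphi_j$ by $O(|s|^{1-\kappa})$ on $I_a(\delta)$. If $a=0$, then $p_i=0$. In both cases~\eqref{eq:recessive} gives $\re p_i\geq-O(|s|^{1-\kappa})$.

Let $y=T_a\widetilde y$ be a nonzero solution and let $r=|x|$. By~\eqref{eq:normal2} and Lemma~\ref{Lem:compare}(i),
$$
-r\d_r\log\|\widetilde y\|\leq\sum_i\bigl|\re\bigl(sF_i(u)\bigr)\bigr|+O(|s|^{1-\kappa})
$$
on $I_a(\delta)$. The limits in~\eqref{eq:limits} are real and $\re s$ is bounded. Therefore
$$
\bigl|\re\bigl(sF_i(u)\bigr)\bigr|\leq c+c\,|s|\min(|u|,|u|^{-1})^{\varepsilon}.
$$
We integrate with respect to $dr/r=d|u|/|u|$. The segment $I_a(\delta)$ has length $O(\log|s|)$ in this measure, and $\min(|u|,|u|^{-1})^{\varepsilon}$ has a finite integral over the whole half-line. So the total is $O(|s|)$. Since $T_a^{\pm1}$ has polynomial growth, the inward transport between any two points of $I_a(\delta)$ is exponentially bounded, uniformly in the two points.

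Finitely many of the intervals $(a-\delta,a+\delta)$ cover $[0,a_*]$. Hence the transport from $|x|=|s|^{a_*}$ to $|x|=r_0$ is exponentially bounded. It remains to apply Propositions~\ref{Prop:recessive}(ii) and~\ref{Prop:transport}.
\end{proof}

\section{Algebraicity}\label{Sec:alg}

We prove that (a) implies (c) in Theorem~\ref{Thm:main}.

\subsection{One parameter}

We use the classical existence theorem for linear difference equations; see \cite{Imm} and \cite[Chapter~11]{PS1}. Let $A\in\GL_N(\C(s))$. In a suitable translate of each coordinate quadrant, the equation $\Psi(s+1)=A(s)\Psi(s)$ has a holomorphic fundamental matrix $\Psi=F\Psi_0$. Here $F^{\pm1}$ has polynomial growth, and $\Psi_0$ is block diagonal with blocks
$$
\Gamma(s)^d\,c^{\,s}\,e^{P(s^{1/m})}\,s^{L},
$$
where $d\in\Q$, $c\in\C^*$, $P$ is a polynomial of degree less than $m$, and $L$ is a constant matrix. The equation extends $\Psi$ to the half-strip $\Sigma$. By Stirling's formula, $\Psi$ and $\Psi^{-1}$ are exponentially bounded.

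\begin{proposition}\label{Prop:one}
Let $n=1$, and let $\Psi$ be as above for $A=A(x_0,s)$. Then, on $\Sigma$, the point $\Psi(s)^{-1}M(s)$ is a function of $q$. Its matrix entries and suitable Pl\"ucker coordinates are meromorphic at $q=0$ for the upper half-strip, and at $q=\infty$ for the lower one.
\end{proposition}

\begin{proof}
We have $\rho_{s+1}(\gamma)=A\rho_s(\gamma)A^{-1}$. So the matrix $\Psi^{-1}\rho_s(\gamma)\Psi$ is periodic. It is exponentially bounded by Proposition~\ref{Prop:transport}.

A $k$-dimensional member of a Stokes filtration has a Pl\"ucker vector $w(s)\in\Lambda^kV$ given by Proposition~\ref{Prop:recessive}. It satisfies
$$
(\Lambda^kA)\,w(s)=\chi(s)\,w(s+1).
$$
Let $\psi$ be a solution of $\psi(s+1)=\chi(s)\psi(s)$ of the form $c^s$ times a quotient of products of Gamma functions. Then the vector $\psi\,(\Lambda^k\Psi)^{-1}w$ is periodic. It is exponentially bounded by Proposition~\ref{Prop:bound}.

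A periodic holomorphic function on $\Sigma$ is a function of $q$ near $0$ or $\infty$. An exponential bound in $s$ is a power bound in $q$, so the function is meromorphic there.
\end{proof}

\subsection{Several parameters}

By Lemma~\ref{Lem:formal} and Proposition~\ref{Prop:recessive}, there is an algebraic hypersurface $\Delta\subset\C^n$ outside which the exponential factors are constant and $M(s)$ is holomorphic. We include in $\Delta$ the poles of all $A_j^{\pm1}$. Then
$$
M(s+e_j)=A_j(x_0,s)\,M(s)
$$
whenever $s$ and $s+e_j$ lie outside $\Delta$.

Let $Z\subset Y$ be the Zariski closure of the union of the orbits of the points $M(s)$. It is irreducible, because $\GL(V)\times(\C^n\setminus\Delta)$ is a connected manifold. By Rosenlicht's theorem~\cite{Ros}, there are an invariant dense Zariski open set $Z_0\subset Z$ and invariant regular functions $\Phi_1,\dots,\Phi_m$ on $Z_0$ that separate its orbits. We have $M(s)\in Z_0$ for $s$ outside a proper analytic subset of $\C^n\setminus\Delta$.

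\begin{lemma}
Each $\Phi_i(M(s))$ is a rational function $H_i(q)$.
\end{lemma}

\begin{proof}
The function $\Phi_i(M(s))$ is meromorphic and periodic on $\C^n\setminus\Delta$. The integer translates of this set cover $\C^n$, since $\Z^n$ is Zariski dense. So we get a meromorphic function $H_i$ on $(\C^*)^n$.

Take a small polydisc in $\C^n\setminus\Delta$ that $M$ maps into $Z_0$. Consider a line parallel to a coordinate axis through any point of this polydisc. The restriction of the family to this line is periodic. On a half-strip in the line we have $\Phi_i(M)=\Phi_i(\Psi^{-1}M)$, because $\Phi_i$ is invariant. By Proposition~\ref{Prop:one}, the restriction of $H_i$ is meromorphic at $0$ and at $\infty$, hence rational.

Thus $H_i$ is holomorphic on a product of domains and rational in each variable separately. By the Hurwitz--Weierstrass theorem \cite[Chapter~IX, \S5]{BM}, such a function is rational.
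\end{proof}

Consider the variety of pairs $(q,z)$ with $z\in Z_0$ such that all $H_i(q)$ are defined and $\Phi_i(z)=H_i(q)$. It contains the points $(e^{2\pi i s},M(s))$ for $s$ in an open set, so it dominates $(\C^*)^n$. A closed point of its generic fiber is a multivalued algebraic map $\eta$. For general $s$, all values of $\eta(e^{2\pi i s})$ lie in $Z_0$ and have the same invariants $\Phi_i$ as $M(s)$. Hence they lie in the orbit of $M(s)$. This proves~(c).

\section{The construction of shift operators}\label{Sec:shift}

We prove the remaining implications of Theorem~\ref{Thm:main}. That (a) implies (b) is clear, since $A_j(s)$ is an isomorphism of algebraic connections for $s$ outside a hypersurface.

Suppose that $X$ is a curve and (c) holds. At each puncture choose one ray in every sector of generic directions, over one full turn. Together with the monodromy, the filtrations on these rays determine all Stokes filtrations. By~(c), the points $M(s)$ and $M(s+e_j)$ lie in the same orbit for $s$ in a nonempty open set. This gives~(b).

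It remains to show that (b) implies (a).

\begin{lemma}\label{Lem:RH}
Two algebraic flat connections on the trivial bundle over $X$ with isomorphic generalized monodromy are algebraically isomorphic.
\end{lemma}

\begin{proof}
The isomorphism of local systems is an invertible holomorphic matrix $G$ on $X$ that intertwines the two connections. On a punctured disc, a morphism of local systems that respects the Stokes filtrations is meromorphic at the puncture. This is the full faithfulness of the Deligne--Malgrange correspondence \cite[Chapter~IV]{Mal}. So $G$ is meromorphic at every end of $X$.

Choose a smooth compactification $\overline X$ whose boundary $D$ is a divisor. Near a smooth point of $D$ take algebraic local coordinates $(t,z)$ with $D=\{t=0\}$, and write
$$
G=\sum_{k\in\Z}G_k(z)\,t^k.
$$
Each curve $z=\mathrm{const}$ is an end. Hence, for each $z$, we have $G_k(z)=0$ for all sufficiently negative $k$. By Baire's theorem and the identity theorem, $G_k\equiv0$ for all sufficiently negative $k$. Thus $G$ is meromorphic on $\overline X$ outside a set of codimension two. It is therefore meromorphic on $\overline X$, hence rational, and it is regular on~$X$.
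\end{proof}

The last step is the argument of \cite[Section~4.1]{EV1}. Fix $j$ and write $\C[X]$ as an increasing union of finite-dimensional subspaces $W_m$. By Lemma~\ref{Lem:RH}, for every $s\in S_j$ the equation
\begin{equation}\label{eq:shift}
\nabla(s+e_j)\circ G=G\circ\nabla(s)
\end{equation}
has an invertible solution with entries in some $W_m$. By the assumption on $S_j$, there is one $m$ that works for a Zariski dense set of $s$.

For this $m$, equation~\eqref{eq:shift} is a finite linear system with coefficients in $\C[s]$. Outside a hypersurface, a basis of its solutions over $\C(s)$ specializes to a basis of its solutions at $s$. Hence $\det G$ does not vanish identically on the space of solutions over $\C(s)$. Let $A_j$ be a solution with $\det A_j\neq0$. This determinant is a nonzero flat section of a connection of rank one on $X_{\C(s)}$, so it has no zeros. Therefore $A_j\in\GL_N(\C(s)\otimes\C[X])$ is a shift operator. This completes the proof of Theorem~\ref{Thm:main}. \qed

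\end{document}
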